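\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
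\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frP}{\mathfrak{P}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\dg}[1]{\langle #1\rangle}

\title{Stability for mod-$p$ representations of $\SL_2(\Qp)$ via generic principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Xi$ for the spectrum of the centre of the mod-$p$ pro-$p$ Iwahori Hecke algebra of $\SL_2(\Qp)$, where $p\geq5$, and $\cR\subset\Xi\times\Xi$ for the support of the associated $\Ext$-algebra. Ardakov and Schneider proved that $\Xi/\cR$ consists of two chains of projective lines, and that its open subsets give rise to stable localising subcategories of the category of smooth representations. We give a short proof of both statements. The scheme $\cR$ is read off from principal series over a rational function field, and the quotient is obtained by flat descent. Our stability argument removes two of the three hypotheses from their general criterion.
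\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a field $k$ of characteristic $p$. For a $p$-adic reductive group $G$, the centre of the category $\Mod_k(G)$ of smooth $k$-linear representations sees nothing beyond the centre of $G$ \cite{AS23}. Ardakov and Schneider therefore proposed to study the centres of the quotients of $\Mod_k(G)$ by its \emph{stable} localising subcategories, meaning those closed under essential extensions. These centres form a sheaf \cite{AS24}. In \cite{AS} they constructed, for $G=\SL_2(\Qp)$ and $p\geq5$, a family of such subcategories indexed by the open subsets of a projective curve.

Their proof, the only one we know of, has two halves. The first is a general stability criterion. It is obtained from a spectral sequence, an induction along a canonical filtration of injective objects, and the theory of injective modules over a ring finite over its centre. The second half identifies the curve. It starts from the explicit bimodule structure of the pro-$p$ Iwahori $\Ext$-algebra, determined by Ollivier and Schneider in the memoir \cite{OS22}, and continues with matrix calculations, a normalisation, and a series of coequalisers. The purpose of this paper is to replace both halves by short arguments. The proofs below quote no result from \cite{AS} or \cite{OS22}.

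\subsection{Main results}\label{sec:main}
We begin in an abstract setting. Let $\cC$ be a locally noetherian Grothendieck category and $\cA$ a full subcategory such that:
\begin{itemize}
\item[\textbf{(T1)}] subobjects, quotients and direct sums of objects of $\cA$ lie in $\cA$;
\item[\textbf{(T2)}] each non-zero object of $\cC$ has a non-zero subobject in $\cA$;
\item[\textbf{(T3)}] $\cA$ has a noetherian projective generator $P$.
\end{itemize}
The first two conditions hold whenever $\cC$ is a thickening of $\cA$ in the sense of \cite{AS}. Put $H=\End(P)^{\mathrm{op}}$, let $Z$ be its centre and let $\Xi=\Spec(Z)$. The ring $Z\otimes Z$ acts on $\bigoplus_n\Ext^n_\cC(P,P)$, the first factor through the first variable and the second factor through the second. Let $\cJ$ be the annihilator of this module and $\cR=\Spec((Z\otimes Z)/\cJ)$. Denote by $\bfq:\Xi\to\Xi/\cR$ the coequaliser, in locally ringed spaces, of the projections $\pr_1,\pr_2:\cR\to\Xi$.

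Let $\Sp(\cC)$ be the set of isomorphism classes of indecomposable injectives. A subset of $\Sp(\cC)$ is called \emph{stable} if it has the form
\[A(\cL)=\{[E]:\Hom_\cC(V,E)=0\text{ for all }V\in\cL\}\]
for a stable localising subcategory $\cL$. The sets $\{[E]:\Hom_\cC(C,E)=0\}$, with $C$ noetherian, form a base of the \emph{Gabriel--Zariski topology}. For $[E]\in\Sp(\cC)$ the $H$-module $\Hom_\cC(P,E)$ has a unique associated prime $\frP$, and $\tau([E]):=\bfq(\frP\cap Z)$ defines a map $\tau:\Sp(\cC)\to\Xi/\cR$.

\begin{theorem}[Cor. \ref{cor:tau}]\label{thm:A}
Assume \textbf{(T1)}--\textbf{(T3)} and
\begin{itemize}
\item[\textbf{(A2)}] for some $d\geq1$, the functors $\Ext^n_\cC(P,-)$ with $n>d$ vanish on $\cA$.
\end{itemize}
If $U\subseteq\Xi/\cR$ is an intersection of open subsets, then $\tau^{-1}(U)$ is stable; that is, $\tau$ is continuous for the stable topologies. If $U$ is open, then $\tau^{-1}(U)$ is also Gabriel--Zariski open.
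\end{theorem}

The criterion in \cite{AS} has two further hypotheses, called (A1) and (A3) there: that $H$ is finite over $Z$, and that $(Z\otimes Z)/\cJ^{d+1}$ is noetherian. Neither is needed.

Now let $p\geq5$, let $G=\SL_2(\Qp)$ and let $I$ be its standard pro-$p$ Iwahori subgroup. Take $\cC=\Mod_k(G)$, take for $\cA$ the representations generated by their $I$-fixed vectors, and take $P=k[G/I]$.

\begin{theorem}[Thm. \ref{thm:quotient}]\label{thm:B}
In this situation the following hold.
\begin{itemize}
\item[a)] $\Xi/\cR$ is a scheme, and is a projective curve over $k$.
\item[b)] It has exactly two connected components. They are chains of $\lceil\frac{p+1}{4}\rceil$ and of $\lfloor\frac{p+1}{4}\rfloor$ projective lines.
\item[c)] The morphism $\bfq$ is faithfully flat, and $\cR=\Xi\times_{\Xi/\cR}\Xi$.
\end{itemize}
\end{theorem}

\begin{example}
For $p=13$ the scheme $\Xi$ is a union of affine lines $L_0,\dots,L_{11}$, and $L_j$ crosses $L_{12-j}$ for $1\leq j\leq5$. The links of the two chains are, in order, the images of
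\[L_1,\quad L_3\cup L_{11},\quad L_5\cup L_9,\quad L_7\qquad\text{and}\qquad L_0\cup L_2,\quad L_4\cup L_{10},\quad L_6\cup L_8.\]
\end{example}

\begin{corollary}
For $p\geq5$, each open subset $U$ of the curve $\Xi/\cR$ determines a stable localising subcategory $\cL_U$ of $\Mod_k(\SL_2(\Qp))$ with $A(\cL_U)=\tau^{-1}(U)$, and this set is Gabriel--Zariski open.
\end{corollary}
\begin{proof}
Lemma \ref{lem:A} verifies the hypotheses of Thm. \ref{thm:A}.
\end{proof}

Three observations account for the simplification. First, a central element which kills an extension class and is injective on the quotient shows that the extension is not essential. This gives Thm. \ref{thm:A}. Second, $H^0(I,-)$ is exact on $\cA$, so $H^1(I,-)$ preserves injections there. We may therefore replace $k[G/I]$ by its generic fibre, which is a sum of principal series over $k(t)$. The $H^1$ of each has dimension four, and two eigenvectors determine the action of $Z$ on it. Third, the map from $\Xi$ to the expected curve is flat. Hence its fibre product is also determined generically, and the quotient is given by descent.

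Theorem \ref{thm:A} under (A1)--(A3), parts a) and b) of Thm. \ref{thm:B}, and the corollary are due to Ardakov and Schneider. From \cite{AS} we also borrow the dimension shift in Lemma \ref{lem:shift}, the use of duality in degrees $2$ and $3$, and the formulas for the maps on the individual lines. Our stability proof adapts the classical argument for torsion theories over a commutative ring (cf.\ \cite{Gab}); Kanda \cite{Kan} gives a general description of stability through extension groups. The $I$-cohomology of principal series was computed by Koziol \cite{Koz19,Koz20}. We prove the small part that we need directly, using the Hecke operator on the cohomology of a unipotent subgroup that underlies Emerton's derived ordinary parts \cite{Eme}. The torsion-freeness in Prop. \ref{prop:generic} was obtained earlier in \cite{OS22} Lemma 5.1. For $\GL_2(\Qp)$, Dotto, Emerton and Gee \cite{DEG} localise smooth representations over a chain of projective lines, and P\'epin and Schmidt \cite{PS} construct a morphism from the spectrum of the centre of the Hecke algebra onto that chain; see also \cite{Dup}. The morphism $\psi$ of \S\ref{sec:curve} is the analogue of theirs.

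\section{Preliminaries on $\Mod_k(G)$}

In this section and in \S\ref{sec:quotient} we assume that $p\geq5$ and $G=\SL_2(\Qp)$.

\subsection{The Hecke algebra}\label{sec:hecke}
Let $B=TN$ be the upper triangular Borel subgroup and $B^-$ its opposite. Let $I\subset\SL_2(\Zp)$ be the preimage of the upper unipotent subgroup of $\SL_2(\Fp)$, and put $T^1=T\cap I$, $N_0=N\cap I$. We write
\[\dg{a}=\diag(a,a^{-1}),\quad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad s_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad s_1=\begin{pmatrix}0&-p^{-1}\\p&0\end{pmatrix},\quad\theta=\dg{p}.\]
Put $X=k[G/I]$. Frobenius reciprocity gives $\Ext^n_G(X,V)=H^n(I,V)$, so this is a left module over $H=\End_G(X)^{\mathrm{op}}$. The element $\tau_g\in H$ attached to $IgI$ acts on $V^I$ by $v\mapsto\sum_{x\in IgI/I}xv$.

Throughout, $i$ and $j$ denote elements of $\bZ/(p-1)$, and $p$-adic units are reduced modulo $p$ when used as scalars. The elements $e_j=-\sum_{a\in\Fp^\times}a^j\tau_{\dg{a}}$ are orthogonal idempotents with sum $1$, and $e_j$ projects onto the subspace where $\tau_{\dg{a}}=a^{-j}$ for all $a\in\Zp^\times$. They commute with $\tau_{\theta}$ and $\tau_{\theta^{-1}}$, and $e_0$ is central. Writing $\tau_0=\tau_{s_0}$ and $\tau_1=\tau_{s_1}$, the braid and quadratic relations give
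\begin{equation}\label{eq:relations}
\tau_0\tau_1=\tau_\theta,\qquad\tau_1\tau_0=\tau_{\theta^{-1}},\qquad(\tau_0+e_0)\tau_0=(\tau_1+e_0)\tau_1=0.
\end{equation}
Let $\varepsilon_j=\sum_{i\in\{j,-j\}}e_i$, and set
\[x_j=e_j\tau_0\tau_1+e_{-j}(\tau_1+e_0)(\tau_0+e_0),\qquad\zeta=\sum_jx_j.\]
We quote three published results, all of which are inputs to \cite{AS} as well.
\begin{itemize}
\item[\textbf{(H1)}] (\cite{Koz16}; \cite{OS18} Prop.\ 3.25.) The functor $V\mapsto V^I$ is an equivalence from $\cA$ to $\Mod(H)$.
\item[\textbf{(H2)}] (\cite{OS18} \S3.2 and Cor.\ 3.4.) The elements $\varepsilon_j$ and $x_j$ are central. The ring $\varepsilon_jZ$ is the polynomial ring $k[x_j]$ if $j=-j$, and is $k[x_j,x_{-j}]/(x_jx_{-j})$ otherwise. The algebra $H$ is free of rank $4(p-1)$ over the polynomial ring $k[\zeta]$.
\item[\textbf{(H3)}] (Poincar\'e duality; \cite{OS19} Prop.\ 7.18.) Put $E^n=\Ext^n_G(X,X)$, and let $h\mapsto h^*$ be the anti-involution of $H$ with $\tau_g^*=\tau_{g^{-1}}$. For $0\leq n\leq3$ there is a non-degenerate pairing $E^n\times E^{3-n}\to k$ satisfying $(h_1\alpha h_2,\beta)=(\alpha,h_1^*\beta h_2^*)$.
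\end{itemize}
By \textbf{(H2)}, $\Xi$ is the reduced union of affine lines $L_j=\Spec k[t]$, where $t$ is the restriction of $x_j$. For $j\neq-j$ the lines $L_j$ and $L_{-j}$ cross at their origins, and there are no other intersections. We write $z_j(t)\in k[t]$ for the restriction of $z\in Z$ to $L_j$. Thus $\zeta_j(t)=t$ for every $j$.

\subsection{Representations generated by their invariants}
We will often use that a non-zero smooth representation of the pro-$p$ group $I$ has non-zero invariants. In particular, a $G$-map is injective as soon as it is injective on $I$-invariants.

\begin{lemma}\label{lem:A}\
\begin{itemize}
\item[a)] The category $\cC=\Mod_k(G)$ is locally noetherian, and $(\cC,\cA,X)$ satisfies \textbf{(T1)}--\textbf{(T3)} and \textbf{(A2)} with $d=3$.
\item[b)] If $V'\subseteq V$ and $V\in\cA$, then $H^1(I,V')\to H^1(I,V)$ is injective.
\end{itemize}
\end{lemma}
\begin{proof}
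Clearly $\cA$ is closed under quotients and direct sums. A surjection in $\cA$ is an epimorphism, so by \textbf{(H1)} it is surjective on $I$-invariants. The long exact sequence now gives b).

Let $V'\subseteq V\in\cA$ and put $V''=k[G]V'^I$. Then $(V/V'')^I=V^I/V'^I$ injects into $V/V'$. So $V/V''\to V/V'$ is injective and $V'=V''\in\cA$. This proves \textbf{(T1)}. Condition \textbf{(T2)} holds because $I$ is pro-$p$. The ring $H$ is noetherian by \textbf{(H2)}, so \textbf{(T3)} follows from \textbf{(H1)}, and $X$ is noetherian in $\cC$ by \textbf{(T1)}.

For an open normal subgroup $I'\subseteq I$, the representation $k[I/I']$ is a finite successive extension of trivial ones. Hence $k[G/I']$ is a finite successive extension of copies of $X$, and so it is noetherian. These objects generate the Grothendieck category $\cC$. Finally, since $p\geq5$, the group $I$ is a torsion-free $p$-adic Lie group of dimension $3$, and so has cohomological dimension $3$ \cite{Ser}.
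\end{proof}

\section{Stability}

In this section $(\cC,\cA,P)$ is any triple satisfying \textbf{(T1)}--\textbf{(T3)} and \textbf{(A2)}. The functor $\Hom_\cC(P,-)$ identifies $\cA$ with $\Mod(H)$, and $H$ is left noetherian. Consequently $Z$ acts on each object of $\cA$, and this action commutes with all morphisms in $\cA$.

\subsection{Prime objects}

\begin{definition}
Let $\frp\in\Xi$. A non-zero noetherian object of $\cA$ is \emph{$\frp$-prime} if $\frp$ kills it and every $z\in Z\setminus\frp$ acts on it by a monomorphism.
\end{definition}

Note that $\frp$ is then the annihilator of the object, and that its non-zero subobjects are again $\frp$-prime.

\begin{lemma}\label{lem:prime}\
\begin{itemize}
\item[a)] Every non-zero $V\in\cC$ has a prime subobject. Hence every noetherian object has a finite filtration with prime quotients.
\item[b)] If $E$ is an indecomposable injective, then all its prime subobjects have the same annihilator $\frp(E)$, and $\tau([E])=\bfq(\frp(E))$.
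\end{itemize}
\end{lemma}
\begin{proof}
a) The $H$-module $\Hom_\cC(P,V)$ corresponds to the largest subobject of $V$ in $\cA$, and it is non-zero by \textbf{(T2)}. Choose a non-zero finitely generated submodule $M$ whose annihilator $\frP\subset H$ is maximal, so that $\frP$ is an associated prime. If $z\in Z$ has non-zero kernel on $M$, then this kernel is a submodule killed by $\frP+Hz$, which forces $z\in\frP$. So $M$ corresponds to a $(\frP\cap Z)$-prime subobject of $V$. The second assertion follows by noetherian induction.

b) Any two non-zero subobjects of $E$ have non-zero intersection, which gives the first claim. The construction in a) gives the second.
\end{proof}

Let $W\subseteq\Xi$ be closed under generalisation. Define $\cL_W\subseteq\cC$ to be the full subcategory of objects that have no $\frp$-prime subquotient with $\frp\in W$.

\begin{lemma}\label{lem:LW}\
\begin{itemize}
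\item[a)] $\cL_W$ is localising, and it contains $V$ if it contains all noetherian subobjects of $V$.
\item[b)] A $\frp$-prime object lies in $\cL_W$ if and only if $\frp\notin W$.
\item[c)] $A(\cL_W)=\{[E]:\frp(E)\in W\}$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Closure under subquotients is clear. Let $V'\subseteq V$ and let $A$ be a $\frp$-prime subquotient of $V$. Either some non-zero subobject of $A$ is a subquotient of $V'$, or $A$ is a subquotient of $V/V'$. This gives closure under extensions. A noetherian subquotient of $V$ is a subquotient of a noetherian subobject, which gives the second assertion and closure under direct sums.

b) A $\frq$-prime subquotient of a $\frp$-prime object has $\frq\supseteq\frp$, and $\frq\in W$ then implies $\frp\in W$.

c) We have $[E]\notin A(\cL_W)$ exactly when $E$ has a non-zero subobject in $\cL_W$. This subobject may be taken to be prime, so b) applies.
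\end{proof}

\subsection{Annihilating extensions}

\begin{lemma}\label{lem:shift}
If $C\in\cA$ is noetherian, then $\cJ^d$ kills $\Ext^1_\cC(P,C)$.
\end{lemma}
\begin{proof}
Choose an exact sequence $0\to C'\to P^{\oplus l}\to C\to0$. Then $C'\in\cA$ is noetherian, and
\[\Ext^n_\cC(P,P^{\oplus l})\to\Ext^n_\cC(P,C)\to\Ext^{n+1}_\cC(P,C')\]
is an exact sequence of $Z\otimes Z$-modules whose first term is killed by $\cJ$. Descending induction from $n=d+1$ shows that $\cJ^{d+1-n}$ kills $\Ext^n_\cC(P,C)$ for all such $C$.
\end{proof}

\begin{proposition}\label{prop:kill}
Let $\frp,\frq\in\Xi$, and suppose that no $x\in\cR$ has $\pr_1(x)\subseteq\frp$ and $\pr_2(x)\supseteq\frq$. Let $A,C\in\cA$ be noetherian with $\frq C=0$. Then some element of $Z\setminus\frp$, acting through $A$, kills $\Ext^1_\cC(A,C)$.
\end{proposition}
\begin{proof}
The hypothesis says that every prime containing the ideal $\cJ+Z\otimes\frq$ meets the multiplicative set $(Z\setminus\frp)\otimes1$. Hence the ideal itself meets this set: there is $z\notin\frp$ with $z\otimes1\in\cJ+Z\otimes\frq$. Since $\cJ$ kills $\mathrm{id}_P$, it lies in the kernel of the multiplication map $Z\otimes Z\to Z$. Therefore $z\in\frq$.

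Choose an exact sequence $0\to A'\to P^{\oplus l}\to A\to0$, and let $Z$ act through the first variable on the exact sequence
\[\Hom_\cC(A',C)\to\Ext^1_\cC(A,C)\to\Ext^1_\cC(P^{\oplus l},C).\]
The left term is killed by $z$, because $z$ commutes with morphisms in $\cA$ and kills $C$. The right term is killed by $z^d\otimes1\in\cJ^d+Z\otimes\frq$, by Lemma \ref{lem:shift}. So $z^{d+1}$ kills the middle term.
\end{proof}

\subsection{The stability criterion}

\begin{theorem}\label{thm:stable}
If $W\subseteq\Xi$ is closed under generalisation and $\pr_2(\pr_1^{-1}(W))\subseteq W$, then $\cL_W$ is stable.
\end{theorem}
\begin{proof}
Let $V_0\subseteq V$ be essential with $V_0\in\cL_W$. We must show that $V\in\cL_W$. By Lemma \ref{lem:LW}.a we may assume that $V$ is noetherian, and that $V_0$ is its largest subobject in $\cL_W$. Suppose that $V_0\neq V$, and choose a $\frp$-prime subobject $A\subseteq V/V_0$. By the maximality of $V_0$ we have $A\notin\cL_W$, so $\frp\in W$.

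The object $V_0$ has a finite filtration whose quotients are $\frq$-prime for various $\frq\notin W$. Each pair $(\frp,\frq)$ satisfies the hypothesis of Prop. \ref{prop:kill}. Indeed, if $x\in\cR$ and $\pr_1(x)\subseteq\frp$, then $\pr_1(x)\in W$, so $\pr_2(x)\in W$, so $\pr_2(x)\not\supseteq\frq$. Multiplying the elements provided by that proposition, we find $z\notin\frp$ which kills $\Ext^1_\cC(A,V_0)$.

It follows that the monomorphism $A\xrightarrow{z}A\subseteq V/V_0$ lifts to a morphism $A\to V$. Its image is non-zero and meets $V_0$ trivially, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tau}
Thm. \ref{thm:A} holds, with $\tau^{-1}(U)=A(\cL_{\bfq^{-1}(U)})$.
\end{corollary}
\begin{proof}
The set $W=\bfq^{-1}(U)$ is an intersection of open sets, so it is closed under generalisation. Moreover $\pr_1^{-1}(W)=\pr_2^{-1}(W)$. So $\cL_W$ is stable, and $\tau^{-1}(U)=A(\cL_W)$ by Lemmas \ref{lem:prime}.b and \ref{lem:LW}.c.

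If $U$ is open, write $W=\Xi\setminus V(\frb)$. By Lemma \ref{lem:prime}, $\frb\subseteq\frp(E)$ if and only if $E$ has a non-zero subobject in $\cA$ killed by $\frb$. This is equivalent to $\Hom_\cC(P/\frb P,E)\neq0$. As $P/\frb P$ is noetherian, $\tau^{-1}(U)$ is a basic open set.
\end{proof}

\section{The quotient space for $\SL_2(\Qp)$}\label{sec:quotient}

We return to the notation of \S\ref{sec:hecke} and put $F=k(t)$. The action of $Z\otimes Z$ on $E^n$ factors through $Z\otimes_kZ$, so we regard $\cJ$ as an ideal of the latter ring. For $c\in F$, let $(j,c)$ be the $F$-point of $\Xi$ given by $z\mapsto z_j(c)$.

\subsection{Generic principal series}
For an $H\otimes_kF$-module $M$, consider the submodules
\[M[j,c]=\{v\in M:zv=z_j(c)v\text{ for all }z\in Z\}.\]
We say that $v\in M$ has \emph{type $(j,c)$} if $v\neq0$, $e_jv=v$ and $\tau_\theta v=cv$.

\begin{lemma}\label{lem:type}
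Let $c\in\{t,t^{-1}\}$, and suppose that $M$ has a vector $v$ of type $(j,c)$. Then $\dim_FM[j,c]\geq2$, and if equality holds then $M[j,c]$ is absolutely simple.
\end{lemma}
\begin{proof}
By \eqref{eq:relations} we have $x_i\tau_\theta=e_i\tau_\theta^2$. Hence $x_iv=\delta_{ij}cv$, and also $e_iv=\delta_{ij}v$. So $v\in M[j,c]$ by \textbf{(H2)}. On a one-dimensional module over an extension of $F$, the elements $e_0,\tau_0,\tau_1$ act by scalars in $\Fp$, again by \eqref{eq:relations}. Hence so does $\zeta=\tau_0\tau_1+(\tau_1+e_0)(\tau_0+e_0)$. But $\zeta$ acts on $M[j,c]$ by $c\notin\Fp$. So this non-zero module has no one-dimensional submodule over any extension of $F$.
\end{proof}

On the cohomology $H^n(N_0,-)$ of smooth $B$-representations we have the conjugation operators $\dg{a}_*$ for $a\in\Zp^\times$, and the operator $\mathsf U=\cores\circ\,\theta_*$, where the corestriction goes from $\theta N_0\theta^{-1}=n(p^2\Zp)$ to $N_0$.

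\begin{lemma}\label{lem:res}
For $V\in\Mod_k(G)$, the restriction map $H^n(I,V)\to H^n(N_0,V)$ satisfies $\res\circ\,\tau_\theta=\mathsf U\circ\res$ and $\res\circ\,\tau_{\dg{a}}=\dg{a}_*\circ\res$ for $a\in\Zp^\times$.
\end{lemma}
\begin{proof}
Both sides of each identity are morphisms out of the universal $\delta$-functor $\Ext^*_G(X,-)$, so it suffices to compare them in degree $0$. There they agree, because $\dg{a}$ normalises $I$ and the Iwahori factorisation gives
\begin{equation}\label{eq:cosets}
I\theta I=\coprod_{y\in\Zp/p^2\Zp}n(y)\theta I.\qedhere
\end{equation}
\end{proof}

Define $\chi_j:T\to F^\times$ by $\chi_j(\dg{p^na})=t^{-n}a^j$ for $a\in\Zp^\times$. Let $V_j=\Ind_B^G\chi_j$ be the space of locally constant $f:G\to F$ with $f(bg)=\chi_j(b)f(g)$, on which $G$ acts by right translation. We view $V_j$ as an object of $\Mod_k(G)$ with a commuting action of $F$.

\begin{proposition}\label{prop:ps}\
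\begin{itemize}
\item[a)] $V_j$ lies in $\cA$.
\item[b)] $V_j^I$ is absolutely simple of dimension $2$ over $F$, and is equal to $V_j^I[j,t]$.
\item[c)] For $M=H^1(I,V_j)$ we have $M=M[j,t]\oplus M[2-j,t^{-1}]$, and both summands are non-zero.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\sigma$ be a smooth representation of $T$. Since $G=BI\sqcup Bs_0I$, Mackey decomposition and Shapiro's lemma give
\begin{equation}\label{eq:mackey}
H^n(I,\Ind_B^G\sigma)\cong H^n(I\cap B,\sigma)\oplus H^n(I\cap B^-,\sigma^{s_0}).
\end{equation}
The first projection is restriction followed by evaluation at $1\in G$. Both $I\cap B$ and $I\cap B^-$ have the form $\Zp\rtimes T^1$, where $T^1\cong\Zp$ acts trivially on $\Zp/p\Zp$. So each has $(\bZ/p)^2$ as its largest elementary abelian quotient. As $\chi_j$ is trivial on $T^1$, we get
\[\dim_FV_j^I=2\qquad\text{and}\qquad\dim_FH^1(I,V_j)=4.\]

a) The map $f\mapsto(x\mapsto f(s_0n(x)))$ identifies $\{f\in V_j:f(1)=0\}$ with $C_c^\infty(\Qp,F)$. Here $N$ acts by translations, and $\dg{a}$ sends a function $\phi(x)$ to $\chi_j(\dg{a})^{-1}\phi(a^{-2}x)$ for $a\in\Qp^\times$. The characteristic function $\varphi$ of $\Zp$ corresponds to an $I$-fixed vector, supported on $Bs_0I=Bs_0N_0$. Its $B$-translates span $C_c^\infty(\Qp,F)$ over $F$. This subspace has codimension one in $V_j$, and it does not contain $s_0\varphi$, because $(s_0\varphi)(1)=1$. So $F\varphi$ generates $V_j$.

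b) For $a\in\Zp^\times$ we have $\dg{a}\varphi=a^{-j}\varphi$. Also $\theta\varphi$ is $t$ times the characteristic function of $p^2\Zp$, so $\tau_\theta\varphi=t\varphi$ by \eqref{eq:cosets}. Thus $\varphi$ has type $(j,t)$, and Lemma \ref{lem:type} applies.

c) The two submodules meet trivially, since $\zeta$ acts on them by $t$ and by $t^{-1}$. As $\dim_FM=4$, Lemma \ref{lem:type} reduces us to finding a vector of each type.

\emph{Type $(j,t)$.} Choose a continuous homomorphism $\ell:T\to\Fp$ which is non-zero on $T^1$, and let $\sigma=\chi_j\otimes\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$. We obtain an exact sequence
\[0\to V_j\to\Ind_B^G\sigma\to V_j\to0.\]
Since $\sigma^{T^1}$ is a line, \eqref{eq:mackey} shows that $(\Ind_B^G\sigma)^I$ has dimension $2$. So the $H\otimes_kF$-linear connecting map $V_j^I\to M$ is injective, and the image of $\varphi$ has type $(j,t)$.

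\emph{Type $(2-j,t^{-1})$.} Restriction to $N_0$ followed by evaluation at $1$ gives a map
\[\rho:M\to H^1(N_0,\chi_j)=\Hom(\Zp,F).\]
It is non-zero, by \eqref{eq:mackey} and the description of $I\cap B$. For $\eta\in\Hom(\Zp,F)$ and $a\in\Zp^\times$ we have
\[(\dg{a}_*\eta)(x)=a^j\eta(a^{-2}x)=a^{j-2}\eta(x),\qquad(\theta_*\eta)(y)=t^{-1}\eta(p^{-2}y)\quad(y\in p^2\Zp).\]
On homomorphisms, corestriction is composition with the transfer $\Zp\to p^2\Zp$, which is $x\mapsto p^2x$. Hence $\mathsf U\eta=t^{-1}\eta$. Lemma \ref{lem:res} now gives $\rho\circ e_{2-j}=\rho$ and $\rho\circ(\tau_\theta-t^{-1})=0$. So the endomorphism $\tau_\theta-t^{-1}$ of the finite dimensional space $e_{2-j}M$ is not surjective. Any non-zero vector in its kernel has the required type.
\end{proof}

\subsection{The annihilator of the $\Ext$-algebra}
We make $F$ a $k[\zeta]$-algebra by $\zeta\mapsto t$. In the next statement $k[\zeta]$ acts on $E^n=\Ext^n_G(X,X)$ through the second variable.

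\begin{proposition}\label{prop:generic}
For $n=0,1$ the map $E^n\to E^n\otimes_{k[\zeta]}F$ is injective, and
\[E^n\otimes_{k[\zeta]}F\cong\bigoplus_jH^n(I,V_j)^{\oplus2}.\]
Here $z\otimes z'\in Z\otimes_kZ$ acts on $H^n(I,V_j)$ as $z'_j(t)$ times the Hecke operator $z$.
\end{proposition}
\begin{proof}
The $F$-algebra $H_F=H\otimes_{k[\zeta]}F$ has dimension $4(p-1)$. By Prop. \ref{prop:ps}.b, the $V_j^I$ are $p-1$ absolutely simple two-dimensional $H_F$-modules with distinct central characters. The map $H_F\to\prod_j\End_F(V_j^I)$ is therefore surjective, and hence bijective.

A choice of basis in each $V_j^I$ defines a $G$-map $\iota:X\to\Pi:=\bigoplus_jV_j^{\oplus2}$. It intertwines the endomorphism $z'\in Z$ of $X$ with multiplication by $z'_j(t)$ on $V_j$, as one checks on the generator of $X$. So $\iota$ extends to $X\otimes_{k[\zeta]}F\to\Pi$. Now $X\otimes_{k[\zeta]}F$ is a filtered colimit of copies of $X$, whence
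\[H^n(I,X\otimes_{k[\zeta]}F)=E^n\otimes_{k[\zeta]}F.\]
In particular, on $I$-invariants the extended map is the bijection $H_F\to\prod_j\End_F(V_j^I)\cong\Pi^I$. Both representations lie in $\cA$, so the extended map is an isomorphism by \textbf{(H1)}. This gives the displayed decomposition.

The map $E^0=H\to H_F$ is injective by \textbf{(H2)}. Hence $\iota$ is injective, and so is $E^1\to H^1(I,\Pi)$ by Lemma \ref{lem:A}.b.
\end{proof}

\begin{theorem}\label{thm:ann}
$\cJ$ is the ideal $\fra$ of all functions on $\Xi\times_k\Xi$ which vanish at the $F$-points
\[\big((j,t),(j,t)\big)\quad\text{and}\quad\big((2-j,t^{-1}),(j,t)\big)\qquad\text{for all }j.\]
\end{theorem}
\begin{proof}
Propositions \ref{prop:ps} and \ref{prop:generic} show that $\fra$ is the annihilator of $E^0\oplus E^1$. Since $E^n=0$ for $n>3$, it remains to prove that $\fra$ kills $E^2$ and $E^3$. This follows from \textbf{(H3)}, once we know that $z^*=z$ for all $z\in Z$.

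We have $e_j^*=e_{-j}$, so $\varepsilon_j^*=\varepsilon_j$. For $j\neq0$, the element $x_j=e_j\tau_\theta+e_{-j}\tau_{\theta^{-1}}$ is visibly fixed. So is $x_0=e_0(\tau_\theta+\tau_{\theta^{-1}}+\tau_0+\tau_1+1)$, because $s_0^{-1}=\dg{-1}s_0$, $s_1^{-1}=\dg{-1}s_1$ and $e_0\tau_{\dg{-1}}=e_0$. These elements generate $Z$.
\end{proof}

\subsection{A flat cover of two chains of lines}\label{sec:curve}
A \emph{chain of $l$ projective lines} is the reduced closed subscheme
\[\bigcup_{r=1}^l\{0\}^{r-1}\times\bP^1\times\{\infty\}^{l-r}\subseteq(\bP^1_k)^l.\]
It is connected and projective. The point $0$ of each line meets the point $\infty$ of the next, and near such a node the chain is the union of the two coordinate axes in a plane.

Put $m=\frac{p+1}{2}\geq3$. Let $Y$ be the disjoint union of two chains $Y_1\cup Y_3\cup\cdots$ and $Y_2\cup Y_4\cup\cdots$, made from projective lines $Y_1,\dots,Y_m$. Its nodes are the points $0_{Y_r}=\infty_{Y_{r+2}}$ for $1\leq r\leq m-2$.

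The integers $3-m,\dots,m$ represent $\bZ/(p-1)$, and $2-m\equiv m$. We define a morphism on each line of $\Xi$ as follows, where $1<r<m$:
\begin{align*}
L_r&\to Y_r,\quad t\mapsto t,&L_1&\to Y_1,\quad t\mapsto t/(t^2+1),\\
L_{2-r}&\to Y_r,\quad t\mapsto1/t,&L_m&\to Y_m,\quad t\mapsto(t^2+1)/t.
\end{align*}
The nodes of $\Xi$ are the points $L_r\cap L_{-r}$ for $1\leq r\leq m-2$. For these $r$, the origin of $L_r$ goes to $0_{Y_r}$, and the origin of $L_{-r}=L_{2-(r+2)}$ goes to $\infty_{Y_{r+2}}$. These are the same point of $Y$, so the morphisms glue to $\psi:\Xi\to Y$.

\begin{proposition}\label{prop:flat}
The morphism $\psi$ is faithfully flat. Its fibre over the $F$-point $\psi(j,t)$ is the reduced scheme consisting of the two points $(j,t)$ and $(2-j,t^{-1})$.
\end{proposition}
\begin{proof}
For $1<r<m$ the lines $L_r$ and $L_{2-r}$ are the two standard charts of $Y_r$. For $r=1,m$ the map on $L_r$ extends to a surjection $\bP^1\to Y_r$ with the same value at $0$ and $\infty$. Hence $\psi$ is surjective.

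The formulas show that the only point above a node of $Y$ is the corresponding node of $\Xi$, and that $\psi$ is unramified there on each branch. On completed local rings we thus get a map $k[[u,v]]/(uv)\to k[[x,y]]/(xy)$ sending $u$ and $v$ to unit multiples of $x$ and $y$. This is an isomorphism, so $\psi$ is flat at the nodes. Away from the nodes, $\psi$ is a morphism of smooth curves which is non-constant on each component, and so it is flat.

The point $\psi(j,t)$ lies over the generic point of some $Y_r$. For $1<r<m$ the fibre has one reduced point in each of the two charts, and it is as stated. For $r=1,m$ we have $j=2-j$, and the fibre is cut out in $L_j\times_kF$ by $u^2-(t+t^{-1})u+1=(u-t)(u-t^{-1})$.
\end{proof}

\subsection{Computing the quotient}

\begin{theorem}\label{thm:quotient}
We have $\cR=\Xi\times_Y\Xi$ as closed subschemes of $\Xi\times_k\Xi$, and $\psi$ induces an isomorphism of locally ringed spaces $\Xi/\cR\cong Y$. In particular, Thm. \ref{thm:B} holds.
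\end{theorem}
\begin{proof}
Since $Y$ is separated, $\Xi\times_Y\Xi$ is a closed subscheme $\Spec(S)$ of $\Xi\times_k\Xi$. By Prop. \ref{prop:flat}, $S$ is flat over $Z$ through the second projection. So the injection $Z\to\prod_jF$, $z\mapsto(z_j(t))_j$, induces an injection
\[S\hookrightarrow S\otimes_Z\prod_jF.\]
The $j$-th factor on the right is the coordinate ring of the fibre of $\psi$ over $\psi(j,t)$. By Prop. \ref{prop:flat}, evaluation at $(j,t)$ and $(2-j,t^{-1})$ identifies it with $F\times F$. Hence the kernel of $Z\otimes_kZ\to S$ is $\fra$, and $\cR=\Xi\times_Y\Xi$ by Thm. \ref{thm:ann}.

The morphism $\psi$ is faithfully flat and of finite presentation, so it is an open surjection (\cite{Sta} Tag 01UA). Two points of $\Xi$ have the same image exactly when they are the projections of a point of $\Xi\times_Y\Xi$. So $Y$ is the coequaliser of $\cR\rightrightarrows\Xi$ as a topological space. By faithfully flat descent (\cite{Sta} Tag 023Q), the diagram
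\[\cO_Y(U)\to\cO_\Xi(\psi^{-1}U)\rightrightarrows\cO_\cR(\psi^{-1}U\times_U\psi^{-1}U)\]
is an equaliser for every open $U\subseteq Y$. These two properties characterise the coequaliser in locally ringed spaces (\cite{DG} Prop.\ I.1.1.6). Finally, the two chains of $Y$ have $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$ lines.
\end{proof}

\begin{thebibliography}{Koz20}

\bibitem[AS]{AS} K. Ardakov, P. Schneider, \emph{Stability in the category of smooth mod-$p$ representations of $\SL_2(\Qp)$}, Forum Math. Sigma 12 (2024), e77; arXiv:2304.02585.

\bibitem[AS23]{AS23} K. Ardakov, P. Schneider, \emph{The Bernstein center in natural characteristic}, Proc. Steklov Inst. Math. 320 (2023), 1--22.

\bibitem[AS24]{AS24} K. Ardakov, P. Schneider, \emph{The central sheaf of a Grothendieck category}, arXiv:2210.12419.

\bibitem[DG]{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques}, Masson and North-Holland, 1970.

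\bibitem[DEG]{DEG} A. Dotto, M. Emerton, T. Gee, \emph{Localization of smooth $p$-power torsion representations of $\GL_2(\Qp)$}, arXiv:2207.04671.

\bibitem[Dup]{Dup} N. Dupr\'e, \emph{Pro-$p$ Iwahori-Hecke modules in semisimple rank one and singularity categories}, arXiv:2604.11235.

\bibitem[Eme]{Eme} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups II. Derived functors}, Ast\'erisque 331 (2010).

\bibitem[Gab]{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem[Kan]{Kan} R. Kanda, \emph{Extension groups between atoms in abelian categories}, arXiv:1810.04306.

\bibitem[Koz16]{Koz16} K. Koziol, \emph{Pro-$p$-Iwahori invariants for $\SL_2$ and $L$-packets of Hecke modules}, Int. Math. Res. Not. (2016); arXiv:1308.6239.

\bibitem[Koz19]{Koz19} K. Koziol, \emph{The first pro-$p$-Iwahori cohomology of mod-$p$ principal series for $p$-adic $\GL_n$}, Trans. Amer. Math. Soc. (2019); arXiv:1708.03014.

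\bibitem[Koz20]{Koz20} K. Koziol, \emph{Functorial properties of pro-$p$-Iwahori cohomology}, arXiv:2008.01757.

\bibitem[OS18]{OS18} R. Ollivier, P. Schneider, \emph{A canonical torsion theory for pro-$p$ Iwahori-Hecke modules}, Adv. Math. 327 (2018); arXiv:1602.00738.

\bibitem[OS19]{OS19} R. Ollivier, P. Schneider, \emph{The modular pro-$p$ Iwahori-Hecke $\Ext$-algebra}, in: Representations of reductive groups, Proc. Sympos. Pure Math. 101 (2019); arXiv:1808.09503.

\bibitem[OS22]{OS22} R. Ollivier, P. Schneider, \emph{On the pro-$p$ Iwahori Hecke $\Ext$-algebra of $\SL_2(\Qp)$}, M\'em. Soc. Math. Fr. (2022); arXiv:2104.13422.

\bibitem[PS]{PS} C. P\'epin, T. Schmidt, \emph{A semisimple mod $p$ Langlands correspondence in families for $\GL_2(\Qp)$}, arXiv:2009.07328.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology 3 (1965), 413--420.

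\bibitem[Sta]{Sta} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
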